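\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}
\crefname{equation}{}{}

\declaretheorem[parent=section]{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[style=definition,sibling=theorem]{remark}
\declaretheorem[style=definition,sibling=theorem]{example}

\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\Lad}{\mathcal L}
\newcommand{\ord}{\operatorname{ord}}

\title[Summing tubing expansions with multiple insertion places]{Summing the tubing expansion of Dyson--Schwinger equations with multiple insertion places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Dyson--Schwinger systems with any number of insertion places using tubings of ladders and generalized power sums, classify the finite systems whose solutions converge or have a closed form for all kernels, and determine when an equation can be reduced to one with fewer insertion places.
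\end{abstract}

\maketitle

\section{Introduction}

Olson-Harris and Yeats \cite[Theorem 3.17]{OHY} solved every single scale system of Dyson--Schwinger equations by a formal sum over binary tubings of rooted trees with decorated vertices and edges. We sharpen their theorem to a sum over ladders alone, without edge decorations, which isolates the part of each kernel that the solution depends on. We then decide, for every system with finitely many primitives, whether the series can be summed for all kernels. The same methods settle for single equations the reduction problem behind a conjecture of Nabergall \cite{nabergall}.

Physics enters only as motivation, and the proofs can be read without it.

\medskip

In a single scale problem a Green function is a series $G(x,L)$ in the coupling $x$ and the logarithm $L$ of a momentum scale. A Dyson--Schwinger equation builds $G$ by inserting powers of $G$ into primitive Feynman diagrams. Each primitive contributes a power series, its \emph{kernel}, which is essentially its Mellin transform and has one variable for each insertion place. With one primitive and $m$ insertion places the equation is
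\begin{equation}\label{eq:simplest}
G(x,L)=1+x\int_0^L A\Big(\frac{\partial}{\partial L_1},\dots,\frac{\partial}{\partial L_m}\Big)\prod_{e=1}^m G(x,L_e)^{\mu_e}\Big|_{L_1=\dots=L_m=t}\,dt .
\end{equation}

For one insertion place, combinatorial solutions were found in terms of chord diagrams by Marie and Yeats \cite{MY} and by Hihn and Yeats \cite{HY}, and then in terms of tubings by Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats \cite{tubings}. Particular equations with two insertion places were studied in \cite{KY,BS}, and the general case is the subject of \cite{OHY}. We go beyond that solution in three ways.

The first concerns the expansion itself. For \cref{eq:simplest} the formula of \cite{OHY} runs over at least $m^{n-1}(n-1)!$ tubed trees at order $x^n$, and their contributions can cancel heavily. In \cref{thm:ladder} the anomalous dimension at that order is a sum over fewer than $6^n$ tubings of one ladder, whatever $m$ is, and each weight is an explicit product. The kernel enters only through its pairing with products of the generalized power sums $\sum_e\mu_ez_e^k$. By \cref{thm:optimal}, no further linear information about a kernel can be discarded unless an explicitly solvable Green function is inserted into it.

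The second concerns summation. Our main result, \cref{thm:main}, says that three properties of a finite system are equivalent: the series converges for all convergent kernels; the solution is an exponential polynomial in $L$ for all kernels; and the solution for generic kernels satisfies algebraic differential equations in $L$. The systems with these properties are listed by explicit conditions on the exponents. They are assembled from linear equations, the quasi-linear equations of \cite[Section 3.4]{OHY}, and one nonlinear pair of equations which appears to be new (\cref{ex:pair}). Every other system diverges for almost all members of a finite-dimensional family of rational kernels. Divergence has long been known for particular equations; see \cite{BK,BDY}.

The third concerns whether multiple insertion places are needed at all. They can be avoided at the price of adding new primitives at higher loop orders \cite{yeats}. Nabergall \cite[Conjecture 4.2.2]{nabergall} proposed that, when all $\mu_e=-1$, a linear substitution in the coefficients of a single one-variable kernel would be enough. In \cite{OHY} this is refuted for $m=2$ by a computation at order $x^4$, and a linear substitution is found for quasi-linear equations. We prove that among single equations the quasi-linear ones are the only nontrivial case. More generally, \cref{thm:reduction} decides when one pattern of insertion places reduces to another, for all non-elementary single equations and a large class of systems.

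Throughout, $\KK$ is a field of characteristic $0$.

\medskip

The equations, the expansion of \cite{OHY} and the renormalization group equation are reviewed in \cref{sec:background}. The ladder expansion is proved in \cref{sec:ladder}. In \cref{subsec:elementary} we define and solve the elementary systems. \Cref{subsec:entire,subsec:vary} develop one analytic and one algebraic tool, which are combined in \cref{subsec:main} to prove the classification and the optimality of the ladder expansion. \Cref{subsec:reduction} treats reductions, and \cref{sec:conclusion} records what remains open.

\section{Background}\label{sec:background}

\subsection{Dyson--Schwinger equations}\label{subsec:dse}

A \emph{system} consists of the following data. A finite set $I$ indexes the equations, and $P=\bigsqcup_{i\in I}P_i$ is a set of \emph{primitives}, with every $P_i$ nonempty. Each $p\in P$ has a positive integer weight $w_p$, and only finitely many primitives have any given weight. Each $p$ also has a finite set $E_p$ of \emph{insertion places}, and each place $e$ has an \emph{exponent} $\mu_e=(\mu_{e,j})_{j\in I}\in\KK^I$. The sets $E_p$ are disjoint. The \emph{places of equation $i$} are those of the primitives in $P_i$. With $1_i$ the $i$th unit vector, we put
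\[
\mu_p=\sum_{e\in E_p}\mu_e,\qquad s_p=\mu_p-1_i\qquad(p\in P_i).
\]

A \emph{kernel} for $p$ is a power series $A_p=\sum_\alpha b_{p,\alpha}\rho^\alpha$ in variables $\rho_e$, $e\in E_p$. We call $b_{p,\alpha}$ a \emph{Mellin coefficient} of order $|\alpha|$. Derivatives in $L$ are written with $\partial$ or with primes. A kernel acts on a family $(f_e)_{e\in E_p}$ of polynomials in $L$ by
\[
A_p[f_e]=\sum_\alpha b_{p,\alpha}\prod_{e\in E_p}\partial^{\alpha_e}f_e ,
\]
and this extends to power series in $x$ with polynomial coefficients. Writing $G^\nu=\prod_jG_j^{\nu_j}$, the Dyson--Schwinger equations are
\begin{equation}\label{eq:dse}
G_i'=\sum_{p\in P_i}x^{w_p}A_p[G^{\mu_e}],\qquad G_i(x,0)=1 .
\end{equation}
By the description of 1-cocycles in \cite[Theorem 3.1]{OHY}, this is the most general system considered there. It determines $G$ order by order in $x$, and $[x^n]G_i$ is a polynomial in $L$ of degree at most $n$. We usually suppress the argument $x$. We write
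\[
u_i=\log G_i,\qquad \gamma_i=G_i'(0)=u_i'(0),
\]
so that the $\gamma_i$ are the \emph{anomalous dimensions}. Note that $u_i^{(k)}$ is divisible by $x^k$.

Unless stated otherwise the kernels are \emph{generic}, meaning that the Mellin coefficients are indeterminates. Other kernels are obtained by specializing. Induction on the order in $x$ shows that $G_i$ has degree $0$ in each of the two gradings
\begin{equation}\label{eq:gradings}
\deg x=-1,\ \ \deg b_{p,\alpha}=w_p;\qquad\qquad \deg L=-1,\ \ \deg b_{p,\alpha}=1-|\alpha| ,
\end{equation}
where the variable not mentioned has degree $0$.

\subsection{Tubings}

A \emph{tube} of a rooted tree is a nonempty connected set of vertices. By a \emph{tubing} we mean a set of tubes, any two of them nested or disjoint, which includes the whole tree and all singletons. It is \emph{binary} if each non-singleton tube is the union of two smaller ones. The solution given in \cite[Theorem 3.17]{OHY} is
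\begin{equation}\label{eq:OHY}
G_i=1+\sum_t\frac{x^{w(t)}}{|\mathrm{Aut}(t)|}\prod_{v\in t}\prod_{e\in E_{d(v)}}\mu_e^{\underline{\mathbf{od}(v,e)}}\sum_\tau\mathrm{mel}(\tau)\sum_{k=1}^{b(\tau)}a_{d(t),\beta^k(\tau)}\frac{L^k}{k!}.
\end{equation}
Here $t$ runs over rooted trees with vertices decorated by primitives, edges decorated by insertion places, and root decoration $d(t)\in P_i$, and $\tau$ runs over the binary tubings of $t$. The $a_{p,\alpha}$ are the Mellin coefficients divided by multinomial coefficients, and $\mathrm{mel}(\tau)$ is a monomial in them. We quote \cref{eq:OHY} for comparison only, and refer to \cite{OHY} for the remaining statistics.

To see the size of this sum for \cref{eq:simplest}, grow a tree one leaf at a time and take as tubes the singletons and the intermediate trees. This already gives $m^{n-1}(n-1)!$ non-isomorphic tubed trees with $n$ vertices.

\subsection{The renormalization group equation}

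We need a form of the renormalization group equation that does not assume an invariant charge. It is obtained by giving each primitive its own running coupling; compare Foissy's multigraded systems \cite{foissy}. Let $\Phi_L$ be the substitution and $D$ the derivation defined by
\[
\Phi_L\,b_{p,\alpha}=G(L)^{s_p}b_{p,\alpha},\qquad D\,b_{p,\alpha}=(s_p\cdot\gamma)\,b_{p,\alpha}.
\]
Both treat $x$ and all scale variables as scalars.

\begin{lemma}\label{lem:rge}
We have $u(L+M)=u(L)+\Phi_Lu(M)$. Consequently, for $k\geq1$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u^{(k)}(L)=\Phi_L\big(u^{(k)}(0)\big)$;
\item $u^{(k)}(0)=D^{k-1}\gamma$ and $G_i^{(k)}(0)=(\gamma_i+D)^k1$;
\item $\Phi_{-L}u(L)=-u(-L)$, and $\Phi_{-L}\Phi_L$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The operations $A_p[\,\cdot\,]$ are multilinear and commute with translation. So the quotients $G_i(L+M)/G_i(L)$, as functions of $M$, solve \cref{eq:dse} with kernels $G(L)^{s_p}A_p$. Uniqueness of the solution gives the first identity. Differentiating it in $M$ at $M=0$ gives (i). Differentiating it in $L$ at $L=0$ gives $u'=\gamma+Du$, and hence $G_i'=(\gamma_i+D)G_i$. Since $D$ commutes with $\partial$, (ii) follows. Replacing $(L,M)$ by $(-L,L)$ gives the first part of (iii), and the second part then follows by evaluating on $b_{p,\alpha}$.
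\end{proof}

\section{The ladder expansion}\label{sec:ladder}

\subsection{Generalized power sums}

For a primitive $p$ take variables $z_e$, $e\in E_p$, and define
\[
\pi^p_{j,k}=\sum_{e\in E_p}\mu_{e,j}z_e^k\qquad(j\in I,\ k\geq1).
\]
For one equation these are the deformed Newton sums or generalized power sums of \cite{SV,ER}. To a possibly empty list $\lambda=((j_1,k_1),\dots,(j_r,k_r))$ we attach the \emph{moment}
\[
c_{p,\lambda}=A_p(\partial/\partial z)\,\pi^p_{j_1,k_1}\cdots\pi^p_{j_r,k_r}\Big|_{z=0}.
\]
It is a linear form in the Mellin coefficients of order $k_1+\dots+k_r$, and does not depend on the ordering of the list.

Let $y_{j,k}$, for $j\in I$ and $k\geq1$, be an indeterminate of weight $k$. For an expression $f$ in these, $f(u)$ denotes its value at $y_{j,k}=u_j^{(k)}$. Define
\begin{equation}\label{eq:Calpha}
C_{p,\alpha}=\frac{\partial^{|\alpha|}}{\partial z^\alpha}\exp\Big(\sum_{j,k}\pi^p_{j,k}\frac{y_{j,k}}{k!}\Big)\Big|_{z=0},
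\end{equation}
a polynomial over $\KK$ which is homogeneous of weight $|\alpha|$. Expanding the exponential gives
\begin{equation}\label{eq:Cp}
C_p:=\sum_\alpha b_{p,\alpha}C_{p,\alpha}=\sum_{r\geq0}\ \sum_{\lambda=((j_a,k_a))_{a=1}^r}\frac{c_{p,\lambda}}{r!}\prod_{a=1}^r\frac{y_{j_a,k_a}}{k_a!}.
\end{equation}

\begin{lemma}\label{lem:log}
We have $\prod_{e\in E_p}\partial^{\alpha_e}G^{\mu_e}=G^{\mu_p}C_{p,\alpha}(u)$. Hence \cref{eq:dse} is equivalent to
\begin{equation}\label{eq:logdse}
u_i'=\sum_{p\in P_i}x^{w_p}G^{s_p}C_p(u),\qquad u_i(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula for $u$ gives
\[
\prod_{e\in E_p}G(L+z_e)^{\mu_e}=G(L)^{\mu_p}\exp\Big(\sum_{j,k}\pi^p_{j,k}\frac{u_j^{(k)}(L)}{k!}\Big).
\]
Differentiate in $z$ at $z=0$.
\end{proof}

\subsection{Ladder solutions to Dyson--Schwinger equations}

A \emph{ladder} is a path rooted at one end, which we call the top. Its tubes are its intervals. Let $\Lad$ be the set of ladders in which each vertex $v$ has a decoration $d(v)\in P$, equipped with a tubing that need not be binary. For a tube $X$, or a whole member of $\Lad$, let $s(X)=\sum_{v\in X}s_{d(v)}$, and let $\iota(X)$ be the index $i$ such that the top vertex of $X$ is decorated from $P_i$.

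Let $\tau\in\Lad$. A non-singleton tube $Y$ of $\tau$ is partitioned by its maximal proper subtubes. List them from the top down as $Y_0,Y_1,\dots,Y_k$, so that $k\geq1$. The \emph{type} of $Y$ is the pair $(\iota(Y_1),k)$, and its \emph{factor} is
\[
h(Y)=h(Y_1,\dots,Y_k)=\frac1{k!}\prod_{a=2}^k\big(s(Y_1)+\dots+s(Y_{a-1})\big)_{\iota(Y_a)} ,
\]
where the outer subscript selects a coordinate. For a vertex $v$, let $r(v)$ be the number of non-singleton tubes with top $v$, and let $\lambda(v)$ be the list of their types. The \emph{weight} of $\tau$ is
\[
W(\tau)=\prod_v\frac{x^{w_{d(v)}}c_{d(v),\lambda(v)}}{r(v)!}\ \prod_{|Y|>1}h(Y).
\]

\begin{theorem}\label{thm:ladder}
For every system, the anomalous dimensions and the solution of \cref{eq:dse} are
\begin{align*}
\gamma_i&=\sum_{\tau\in\Lad,\ \iota(\tau)=i}W(\tau),\\
G_i&=1+\sum_{k\geq1}\frac{L^k}{k!}\sum_{\tau_1,\dots,\tau_k\in\Lad}\ \prod_{a=1}^k\big(1_i+s(\tau_1)+\dots+s(\tau_{a-1})\big)_{\iota(\tau_a)}W(\tau_a).
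\end{align*}
\end{theorem}

The proof starts by using the renormalization group equation to eliminate $L$, a standard step; see \cite{KY,BS}.

\begin{proof}
Put $L=0$ in \cref{eq:logdse}. By \cref{lem:rge}(ii),
\begin{equation}\label{eq:gamma}
\gamma_i=\sum_{p\in P_i}x^{w_p}C_p\big|_{y_{j,k}=D^{k-1}\gamma_j}.
\end{equation}
Regard this as an equation for $\gamma$, with $D$ defined in terms of $\gamma$. The right side modulo $x^{n+1}$ depends only on $\gamma$ modulo $x^n$, so there is only one solution without constant term.

Let $\tilde\gamma_i$ be the sum in the statement, and let $\tilde D$ be the derivation defined with $\tilde\gamma$ in place of $\gamma$. Each moment $c_{p,\lambda}$ is linear in the Mellin coefficients of $p$, so
\begin{equation}\label{eq:DW}
\tilde D\big(W(\tau_1)\cdots W(\tau_{a-1})\big)=\sum_{\tau_a\in\Lad}\big(s(\tau_1)+\dots+s(\tau_{a-1})\big)_{\iota(\tau_a)}W(\tau_1)\cdots W(\tau_a).
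\end{equation}
By induction on $k$,
\begin{equation}\label{eq:block}
\frac{\tilde D^{k-1}\tilde\gamma_j}{k!}=\sum_{\substack{\tau_1,\dots,\tau_k\in\Lad\\ \iota(\tau_1)=j}}h(\tau_1,\dots,\tau_k)\,W(\tau_1)\cdots W(\tau_k).
\end{equation}

The tubes of $\tau\in\Lad$ containing its top vertex $v$ form a chain $\{v\}=Y^0\subset Y^1\subset\dots\subset Y^r$. Each difference $Y^a\setminus Y^{a-1}$, with the tubes inside it, is a nonempty list of members of $\Lad$. Thus $\tau$ amounts to a primitive $p$ together with $r\geq0$ such lists, and all choices occur exactly once. The weight $W(\tau)$ is $x^{w_p}c_{p,\lambda(v)}/r!$ times one summand of \cref{eq:block} for each list, with $(j,k)$ the type of the corresponding $Y^a$. Comparing with \cref{eq:Cp}, we find that $\tilde\gamma$ satisfies \cref{eq:gamma}. Hence $\tilde\gamma=\gamma$.

The formula for $G_i$ now follows from $G_i^{(k)}(0)=(\gamma_i+D)^k1$ and \cref{eq:DW}.
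\end{proof}

The tubings of a ladder with $n$ vertices are counted by the little Schr\"oder numbers $1,1,3,11,45,\dots$, which are less than $(3+2\sqrt2)^n<6^n$.

\begin{example}
For \cref{eq:simplest} put $s=\mu_1+\dots+\mu_m-1$ and index the moments by $k_1\cdots k_r$. The ladders with at most four vertices give
\begin{align*}
\gamma={}&c_\emptyset x+c_\emptyset c_1x^2+\Big(c_\emptyset c_1^2+\tfrac12c_\emptyset^2(c_{11}+sc_2)\Big)x^3\\
&+\Big(c_\emptyset c_1^3+\tfrac12c_\emptyset^2c_1(3c_{11}+4sc_2)+\tfrac16c_\emptyset^3(c_{111}+3sc_{21}+2s^2c_3)\Big)x^4+O(x^5)
\end{align*}
for every $m$. With $\mu_1=\mu_2=-1$ and $m=2$ this reproduces the terms linear in $L$ computed in \cite[Section 3.4]{OHY}. In the quasi-linear case $s=0$, only the binary tubings of ladders contribute.
\end{example}

\begin{example}
The moments can carry much less information than the Mellin coefficients. For $m=2$, the operator $\mu_2\,\partial/\partial z_1-\mu_1\,\partial/\partial z_2$ sends any product of generalized power sums to a polynomial vanishing on $z_1=z_2$. So every kernel of the form $(\mu_2\rho_1-\mu_1\rho_2)B(\rho_1+\rho_2)$ has zero moments. Adding it to $A$ changes the individual terms of \cref{eq:OHY}, but not their sum.
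\end{example}

\section{Summation and reduction}

From now on $P$ is finite.

\subsection{Elementary systems}\label{subsec:elementary}

Suppose we are given a decomposition $I=I_0\sqcup I_1\sqcup I_2$, with empty parts allowed, and an involution $j\mapsto\bar j$ of $I_2$ without fixed points. The \emph{degrees} of $\nu\in\KK^I$ are the numbers $\nu_j$ for $j\in I_0$ and $\nu_j+\nu_{\bar j}$ for $j\in I_2$. We call a system \emph{elementary} if the decomposition and the involution can be chosen so that the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item For $p\in P_i$ we have $\mu_p=1_i$ if $i\in I_1$, and $\mu_p=1_i-1_{\bar i}$ if $i\in I_2$.
\item All degrees of all exponents $\mu_e$ are nonnegative integers.
\item Let $i_1,\dots,i_r\in I_0$ be distinct, with $r\geq1$, and put $i_{r+1}=i_1$. If $p_a\in P_{i_a}$ and $\mu_{p_a,i_{a+1}}\neq0$ for each $a$, then $s_{p_1}+\dots+s_{p_r}=0$.
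\end{enumerate}

A single equation is elementary in just two cases. It is \emph{quasi-linear} if all $\mu_p=1$; this is the case $I=I_1$. It is \emph{linear} if each primitive has at most one nonzero exponent and that exponent is $1$; this is the case $I=I_0$. The part $I_2$ has no analogue for one equation.

\begin{example}\label{ex:pair}
Consider the nonlinear system
\[
G_1'=xA_1(\partial)\frac{G_1}{G_2},\qquad G_2'=xA_2(\partial)\frac{G_2}{G_1}.
\]
Let $\delta(x)$ be the series defined by $\delta=xA_1(\delta)-xA_2(-\delta)$. Then the solution is
\[
G_1=1+xA_1(\delta)\frac{e^{\delta L}-1}{\delta},\qquad G_2=e^{-\delta L}G_1 .
\]
\end{example}

Let $\FF$ be a field containing $\KK$ and the Mellin coefficients. An \emph{exponential polynomial} is an $\FF[[x]]$-linear combination of the entries of $e^{NL}$, where $N$ is a square matrix over $\FF[[x]]$ which is nilpotent at $x=0$. When $\FF=\CC$ we call it \emph{convergent} if $N$ and the coefficients can be chosen convergent in $x$. It is then holomorphic for all small $x$ and all $L$.

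Exponential polynomials are closed under sums and products, by taking direct sums and tensor products. They are also closed under $A_p[\,\cdot\,]$. Indeed, let the matrices $N_e$ act on different factors of a tensor product. Applying $A_p[\,\cdot\,]$ to entries of the $e^{N_eL}$ gives an entry of $A_p\big((N_e)_e\big)\exp(L\sum_eN_e)$. If $A_p$ is convergent this operation preserves convergence, because the eigenvalues of the $N_e$ tend to $0$ with $x$.

\begin{proposition}\label{prop:closed}
In an elementary system all the $G_i$ and all the $G^{\mu_e}$ are exponential polynomials, and they are convergent if the kernels are. For $i\notin I_0$ we have
\begin{equation}\label{eq:closed}
\gamma_i=\sum_{p\in P_i}x^{w_p}A_p\big((\mu_e\cdot\gamma)_{e\in E_p}\big),\qquad
G_i=\begin{cases}e^{\gamma_iL}&i\in I_1,\\[1mm]
1+\gamma_i\dfrac{e^{(\gamma_i-\gamma_{\bar i})L}-1}{\gamma_i-\gamma_{\bar i}}&i\in I_2.\end{cases}
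\end{equation}
\end{proposition}

\begin{proof}
Let $V\subseteq\KK^I$ be the space of vectors whose degrees all vanish. If $i\notin I_0$ and $p\in P_i$, then $\mu_p\in V$ by (E1), so $\mu_e\in V$ for all $e\in E_p$ by (E2). In particular the equations outside $I_0$ involve only each other. Define $\gamma_i$ and $G_i$ for $i\notin I_0$ by \cref{eq:closed}. For $i\in I_2$, with $\delta=\gamma_i-\gamma_{\bar i}$, we have $G_i=(\gamma_ie^{\delta L}-\gamma_{\bar i})/\delta$ and therefore $G_i/G_{\bar i}=e^{\delta L}$. It follows that
\begin{equation}\label{eq:pure}
G^\nu=e^{(\nu\cdot\gamma)L}\qquad(\nu\in V).
\end{equation}
Both sides of \cref{eq:dse} now equal $\gamma_ie^{(\mu_p\cdot\gamma)L}$, for any $p\in P_i$. This proves \cref{eq:closed}. For convergent kernels the $\gamma_i$ converge by the implicit function theorem. By (E2) and \cref{eq:pure}, every $G^{\mu_e}$ in the system is a pure exponential times a product of Green functions $G_j$, where either $j\in I_2$, or $j\in I_0$ and $\mu_{e,j}\neq0$. So it remains to treat the $G_i$ with $i\in I_0$.

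Form a directed graph on $I_0$ with an arc $i\to j$ labelled $p$ whenever $p\in P_i$ and $\mu_{p,j}\neq0$. Let $J$ be a strongly connected component. By induction we may assume the result for all vertices outside $J$ that can be reached from $J$. A primitive of an equation in $J$ which labels no arc inside $J$ then contributes an exponential polynomial to \cref{eq:dse}.

Every arc inside $J$ lies on a simple cycle. Along such a cycle the vectors $\mu_{p_a}-1_{i_{a+1}}$ have nonnegative integer degrees, and their sum is $0$ by (E3). So they lie in $V$. Since the sums around cycles vanish, there are $\kappa_i\in V$ for $i\in J$ such that $\mu_p-1_j=\kappa_i-\kappa_j$ for every arc $i\to j$ inside $J$ with label $p$. By (E2), one place $e_0$ of such a $p$ has exponent in $1_j+V$, and the others have exponents in $V$.

Write $G_i=e^{(\kappa_i\cdot\gamma)L}F_i$ for $i\in J$. By \cref{eq:pure}, for $p$ as above,
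\[
A_p[G^{\mu_e}]=e^{(\kappa_i\cdot\gamma)L}A_p(\rho)F_j,
\]
where $\rho_{e_0}=\partial+(\mu_{e_0}-1_j+\kappa_j)\cdot\gamma$ and $\rho_e=\mu_e\cdot\gamma$ for $e\neq e_0$. The equations indexed by $J$ thus take the form $F'=M(\partial)F+g$. Here $M$ is a matrix of power series in $x$ and $\partial$ that is divisible by $x$, and $g$ is a vector of exponential polynomials. Write $g=RE$, where $R$ is a matrix over $\FF[[x]]$ and the vector $E$ satisfies $E'=NE$ with $N$ nilpotent at $x=0$. The column $\hat F=(F,E)$ then satisfies
\[
\hat F'=\sum_{k\geq0}\hat M_k\,\partial^k\hat F,\qquad\text{where}\quad\sum_{k\geq0}\hat M_k\partial^k=\begin{pmatrix}M(\partial)&R\\0&N\end{pmatrix}.
\]
At $x=0$ the matrix $\hat M_0$ is nilpotent and the other $\hat M_k$ vanish. So $\Gamma=\sum_k\hat M_k\Gamma^k$ has a unique solution over $\FF[[x]]$ which agrees with $\hat M_0$ at $x=0$. By uniqueness of $F$ and $E$ we have $\hat F=e^{\Gamma L}\hat F(0)$.

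In the convergent case $\sum_k\hat M_k\Gamma^k$ is holomorphic for $x$ near $0$ and $\Gamma$ near a nilpotent matrix, and it is independent of $\Gamma$ at $x=0$. The implicit function theorem then shows that $\Gamma$ converges.
\end{proof}

\subsection{Entire solutions}\label{subsec:entire}

We next show that conditions (E1)--(E3) can be detected using kernels of degree one. The exponents generate a finitely generated field. We fix an embedding of it in $\CC$, taking the inclusion if $\KK=\CC$. This has no effect on the conditions.

For \emph{affine} kernels $A_p=a_p+\sum_eb_e\rho_e$ with complex coefficients, and $x=1$, \cref{eq:logdse} becomes the ordinary differential equation
\begin{equation}\label{eq:affine}
u_i'=\sum_{p\in P_i}e^{s_p\cdot u}\Big(a_p+\sum_{e\in E_p}b_e\,\mu_e\cdot u'\Big),\qquad u(0)=0 .
\end{equation}
If the $b_e$ are small it has a unique holomorphic solution near $L=0$. Call a place $e$ \emph{tame} if, for all $a$ and all $b$ in some fixed neighbourhood of $0$, the germ $G^{\mu_e}$ extends to an entire function of exponential type. Rescaling $L$ multiplies all the $a_p$ by one constant, so it is enough to check this for small $a$.

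We use two classical facts about a nonzero entire function $f$ of exponential type \cite[Chapters 2 and 5]{boas}. First, if $f$ has no zeros then $f(L)=f(0)e^{cL}$ for some $c$. Second, the indicator
\[
\operatorname{ind}f=\limsup_{L\to+\infty}L^{-1}\log|f(L)|
\]
is finite, and $\operatorname{ind}f'\leq\operatorname{ind}f$.

\begin{lemma}\label{lem:self}
Suppose that $q\in P_j$ and $\mu_{q,j}\notin\{0,1\}$. Then no place $e$ of the system with $\mu_{e,j}\neq0$ is tame.
\end{lemma}

\begin{proof}
Take $A_q=1+b\sum_f\rho_f$ with $b\neq0$ small, and let all other kernels be $0$. Then $G_l=1$ for $l\neq j$. With $X=G_j$, $m=\mu_{q,j}$ and $v=X'/X$, the equation reads
\[
vX^{1-m}=1+bmv .
\]
In particular $v$ is not identically zero. If $e$ is tame then $X^{\mu_{e,j}}$ is entire. So $v$ is meromorphic on $\CC$, and by the equation so is $X^{1-m}$. The left side is the derivative of $X^{1-m}/(1-m)$, so $v$ has no residues. Hence $X^{\mu_{e,j}}$ has no zeros, and $v$ is a nonzero constant. The equation then makes $X^{1-m}=e^{(1-m)vL}$ constant, a contradiction.
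\end{proof}

\begin{proposition}\label{prop:tame}
If every place is tame, then the system is elementary.
\end{proposition}

\begin{proof}
For affine kernels as above, each $G^{\mu_p}$ is entire of exponential type. By \cref{eq:dse} so is each $G_i$. In each step below, kernels that are not mentioned are $0$, and a Green function all of whose kernels vanish is equal to $1$.

\emph{Step 1: the set $I_0$.} By \cref{lem:self}, $\mu_{p,j}\in\{0,1\}$ whenever $p\in P_j$. Let $I_0$ be the set of $j$ such that $\mu_{p,j}=0$ for some $p\in P_j$. Giving that primitive the kernel $1$, we get $G_j=1+L$ and $G^{\mu_e}=(1+L)^{\mu_{e,j}}$. So $\mu_{e,j}$ is a nonnegative integer for every place $e$ and every $j\in I_0$.

\emph{Step 2: two equations.} Let $j\notin I_0$, $p\in P_j$ and $l\neq j$, and suppose that $\eta=\mu_{p,l}\neq0$. Let $q\in P_l$ be arbitrary and put $\xi=\mu_{q,j}$. We claim that
\begin{equation}\label{eq:claim}
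l\notin I_0,\qquad \xi\neq0,\qquad \eta=-1 .
\end{equation}
Take $A_p=1$ and $A_q=1+b\sum_f\rho_f$ with $b$ small. With $X=G_j$, $Y=G_l$ and $H=G^{\mu_q}$, the equations are
\[
X'/X=Y^\eta,\qquad Y'=H+bH' .
\]
As $Y'(0)\neq0$, the function $X'/X$ is not constant, so $X$ has a zero. The order of the meromorphic function $Y^\eta$ at any point is $\eta\ord Y$, as one sees from its logarithmic derivative. Its poles are simple and are the zeros of $X$. Therefore $\eta=-1/n$ for a positive integer $n$, the functions $X$ and $Y$ have the same zeros, and every zero of $Y$ has order $n$. Since $\eta<0$, Step 1 gives $l\notin I_0$. Thus $H=X^\xi Y$.

When $b=0$ we have $Y'/Y=X^\xi$, which has poles at the zeros of $X$. So $\xi$ is real and negative. Now take $b\neq0$. A zero of $H$ would be a common zero of $X$ and $Y$, and its order would be $h=\xi\ord X+n<n$. Then $H+bH'$ would have order $h-1$ there, whereas $Y'$ has order $n-1$. So $H$ has no zeros, and $H=e^{cL}$ for some $c$. Hence $Y'=(1+bc)e^{cL}$ never vanishes, and $n=1$. This proves \cref{eq:claim}.

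\emph{Step 3: the involution.} Apply \cref{eq:claim} in both directions. It shows that there is a simple undirected graph on $I\setminus I_0$ such that $s_p=-\sum_{l\sim j}1_l$ for all $j\notin I_0$ and all $p\in P_j$. Suppose that $j$ has two neighbours $l$ and $l'$, and choose one primitive in each of these three equations. If $l\sim l'$, give all three the kernel $1$. Then $G_j=G_l=G_{l'}=\sqrt{1+2L}$, which is not entire. Otherwise give them the kernels $1,1,-1$ respectively. Then $G_lG_{l'}=1$, $G_j=e^L$ and $G_l=\exp(1-e^{-L})$, which is not of exponential type.

So the graph is a matching. Let $I_1$ be its set of isolated vertices and $I_2$ the rest, with the involution exchanging neighbours. Then (E1) holds. For $j\in I_2$, give the kernel $1$ to one primitive in each of $P_j$ and $P_{\bar j}$. Then $G_j=G_{\bar j}=1+L$, so $\mu_{e,j}+\mu_{e,\bar j}$ is a nonnegative integer for every place $e$. With Step 1 this proves (E2).

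\emph{Step 4: cycles.} Take $i_a$ and $p_a$ as in (E3), and put
\[
\sigma=\sum_as_{p_a}=\sum_a(\mu_{p_a}-1_{i_{a+1}}).
\]
On $I_0$, each summand on the right has nonnegative integer coordinates. Give each $p_a$ the kernel $1$.

Suppose that $\sigma_l>0$ for some $l\in I_0$. If $l$ is not one of the $i_a$, also give the kernel $1$ to one primitive of $P_l$. The differential equations are then polynomial with nonnegative coefficients, so each nonconstant $G_j$ is at least $1+L$ for $L\geq0$. The positive numbers $u_{i_a}'=G^{s_{p_a}}$ have product $G^\sigma\geq1+L$, so their sum is at least $(1+L)^{1/r}$. Then $\prod_aG_{i_a}$ is not of exponential type, a contradiction. Thus $\sigma$ vanishes on $I_0$, and $\mu_{p_a}$ agrees with $1_{i_{a+1}}$ there.

Finally suppose that $\sigma_l\neq0$ for some $l\notin I_0$. Give the kernel $1/\sigma_l$ to one primitive of $P_l$, so that $G_l=e^{L/\sigma_l}$. Then $G_{i_a}'=e^{\theta_aL}G_{i_{a+1}}$, where $\theta_1+\dots+\theta_r=1$. So $f=G_{i_1}$ satisfies
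\[
(\partial-\theta_1-\dots-\theta_{r-1})\cdots(\partial-\theta_1)\,\partial f=e^Lf .
\]
The indicator of the left side is at most $\operatorname{ind}f$, and that of the right side is $1+\operatorname{ind}f$. This contradiction proves (E3).
\end{proof}

\subsection{Varying the kernels}\label{subsec:vary}

For $0\leq d\leq\infty$, \emph{generic kernels of degree $d$} have indeterminate Mellin coefficients up to order $d$, and zero coefficients beyond. Let $\FF$ be the field generated over $\KK$ by these indeterminates, and put $\mathcal M=\FF[L][[x]]$. We say that a place $e$ has \emph{finite rank} in degree $d$ if the derivatives $\partial^kG^{\mu_e}$, $k\geq0$, are linearly dependent over $\FF((x))$.

\begin{lemma}\label{lem:rank}
A place which has finite rank in some degree $d\geq1$ is tame.
\end{lemma}

\begin{proof}
For $H=G^{\mu_e}$, the Wronskian of $H,H',\dots,H^{(n)}$ vanishes for some $n$. At each order in $x$ this is a polynomial identity over the field generated by the exponents, so it can be specialized to complex affine kernels. If the $b_e$ are small, the formal solution is then the Taylor series of a solution holomorphic for $|x|\leq1$ and $L$ near $0$. So the Wronskian vanishes for the solution of \cref{eq:affine}. Hence $H$ satisfies a linear differential equation with constant coefficients, and is entire of exponential type.
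\end{proof}

A \emph{relation} is a nonzero polynomial $f$ in the $y_{j,k}$, with coefficients in $\FF[[x]][L]$, such that $f(u)=0$. Write $f_{j,k}=\partial f/\partial y_{j,k}$, and call $f$ \emph{reduced} if some $f_{j,k}(u)$ is nonzero. If a relation is not reduced, then each of its nonzero partial derivatives is a relation of lower degree. So every relation has an iterated partial derivative which is a reduced relation. An index $i$ is \emph{leading} for a reduced relation if some $f_{i,k}(u)$ has the least order in $x$ among all the $f_{j,k}(u)$.

\begin{lemma}\label{lem:key}
Take generic kernels of degree $d$, and let $i$ be a leading index of a reduced relation $f$. Then the series
\[
Z_{p,\alpha}=x^{w_p}G_i^{-1}\prod_{e\in E_p}\partial^{\alpha_e}G^{\mu_e}\qquad(p\in P_i,\ |\alpha|\leq d)
\]
span a finite-dimensional space over $\FF((x))$. If $f$ has coefficients in $\KK$ and involves only $y_{j,k}$ with $k\leq n$, the dimension is less than $n$.
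\end{lemma}

\begin{proof}
Let a dot denote the derivative with respect to $b_{p,\alpha}$, and put $v=\dot u'$, so that $\dot u=\int_0^Lv$. Differentiate the equations $u_j'=\sum_{q\in P_j}x^{w_q}e^{-u_j}A_q[e^{\mu_e\cdot u}]$. The result has the form
\[
v=x\mathcal Tv+Z_{p,\alpha}1_i ,
\]
where $\mathcal T$ is an $\FF[[x]]$-linear endomorphism of $\mathcal M^I$ which does not depend on $(p,\alpha)$. Thus $v=(1-x\mathcal T)^{-1}(Z_{p,\alpha}1_i)$.

Choose $n$ so that $f$ involves only $y_{j,k}$ with $k\leq n$, and let $o$ be the least order in $x$ of the $f_{j,k}(u)$. Define an $\FF[[x]]$-linear map $\Theta\colon\mathcal M\to\mathcal M$ by
\[
\Theta Z=x^{-o}\sum_{j,k}f_{j,k}(u)\,\partial^{k-1}\big((1-x\mathcal T)^{-1}(Z1_i)\big)_j .
\]
Differentiating $f(u)=0$ gives $\Theta Z_{p,\alpha}=-x^{-o}\dot f(u)$, where $\dot f$ is obtained by differentiating the coefficients of $f$. So all the $\Theta Z_{p,\alpha}$ lie in the $\FF((x))$-span of the finitely many monomials in $L$ and the $u_j^{(k)}$ that occur in $f$. They vanish if $f$ has coefficients in $\KK$. It therefore suffices to show that the kernel of $\Theta$ on $\mathcal M[x^{-1}]$ has dimension less than $n$.

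Since $i$ is leading, the reduction $\bar\Theta$ of $\Theta$ modulo $x$ is a nonzero linear differential operator on $\FF[L]$ of order less than $n$. Its kernel thus has dimension less than $n$. Let $U$ be a subspace of $\ker\Theta$ of finite dimension $m$. Choose $m$ powers of $L$ whose coefficients determine the elements of $U$. These embed $U\cap\mathcal M$ in $\FF[[x]]^m$, so $U\cap\mathcal M$ is free of rank $m$. As $U\cap x\mathcal M=x(U\cap\mathcal M)$, the image of $U\cap\mathcal M$ in $\FF[L]$ has dimension $m$. This image lies in $\ker\bar\Theta$, so $m<n$.
\end{proof}

We apply the lemma with $\alpha$ supported on a single place $e$. If $\alpha_e=k$, then
\begin{equation}\label{eq:oneplace}
Z_{p,\alpha}=x^{w_p}G^{s_p-\mu_e}\,\partial^kG^{\mu_e}.
\end{equation}
In particular, for $d=\infty$, every place of a leading equation has finite rank.

Call $J\subseteq I$ \emph{closed} if the exponents of all places of the equations in $J$ are supported on $J$. These equations then form a system by themselves. An index is \emph{elementary} if it belongs to a closed set whose system is elementary.

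\begin{proposition}\label{prop:indep}
For generic kernels, the series $u_j^{(k)}$ with $j$ non-elementary and $k\geq1$ are algebraically independent over $\FF((x))(L)$.
\end{proposition}

\begin{proof}
Take $d=\infty$, and let $J$ be the set of equations all of whose places have finite rank. We show that $J$ is closed. Let $\nu\neq0$ be the exponent of a place of finite rank. A linear dependence among the derivatives of $G^\nu$, divided by $G^\nu$, gives a relation which is a polynomial in the linear forms $\sum_j\nu_jy_{j,k}$. Partial derivatives keep this shape, so there is a reduced relation $f$ of this shape. It satisfies $f_{j,k}=\nu_jg_k$ with $g_k$ independent of $j$. So every $j$ with $\nu_j\neq0$ is leading, and belongs to $J$ by \cref{lem:key}.

By \cref{lem:rank,prop:tame}, the system on $J$ is elementary. If there were a relation involving only non-elementary indices, there would be a reduced one. A leading index of it would be non-elementary and would lie in $J$, which is impossible.
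\end{proof}

\subsection{When the expansion can be summed}\label{subsec:main}

We can now prove the main result. It involves the finite-dimensional family of rational kernels
\begin{equation}\label{eq:rational}
A_p=a_p+\sum_{e\in E_p}\Big(b_e\rho_e+\frac{\varepsilon_e}{1-t_e\rho_e}\Big)
\end{equation}
with complex parameters $\theta=(a,b,\varepsilon,t)$.

\begin{theorem}\label{thm:main}
For a system with finitely many primitives, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system is elementary.
\item For all kernels, including generic ones, every $G_i$ is an exponential polynomial.
\item For generic kernels, every $G_i$ satisfies a nonzero algebraic differential equation in $L$ over $\FF((x))(L)$.
\end{enumerate}
If $\KK=\CC$, they are also equivalent to each of the following.
\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item For all convergent kernels, the series $G_i$ converge to functions holomorphic for small $x$ and all $L$.
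\item For a set of parameters in \cref{eq:rational} of positive Lebesgue measure, all the $\gamma_i$ have positive radius of convergence.
\end{enumerate}
\end{theorem}

To handle (v) we deduce generic divergence from the divergence of a first variation, by way of a polynomial inequality. This method comes from the work of Il'yashenko \cite{ilyashenko} and P\'erez-Marco \cite{PM} on normal forms. We need the following case of the Bernstein--Walsh inequality \cite[Chapter 5]{klimek}. If $S\subset\CC^N$ is compact and has positive measure, then there is a constant $R\geq1$ such that every polynomial $f$ is bounded by $R^{\deg f}\max_S|f|$ on the unit polydisc.

\begin{proof}
By \cref{prop:closed}, (i) implies (ii) and (iv). The Cayley--Hamilton theorem shows that (ii) implies (iii), and clearly (iv) implies (v).

Assume (iii), and fix $i$. Then $u_i'=G_i'/G_i$ is also differentially algebraic, so there is a reduced relation in the variables $y_{i,k}$ alone. Its leading index is $i$. By \cref{lem:key}, every place of equation $i$ has finite rank. As this holds for all $i$, \cref{lem:rank,prop:tame} give (i).

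Assume (v). By \cref{eq:gradings}, each monomial in $[x^n]\gamma_i$ is a product of at most $n$ Mellin coefficients, of total order less than $n$. In the family \cref{eq:rational}, a Mellin coefficient of order $k$ has degree at most $k+1$ in $\theta$. So $[x^n]\gamma_i$ is a polynomial in $\theta$ of degree at most $2n$. For some integer $B$ the compact set
\[
\{\theta:\ |\theta|\leq B,\ \ |[x^n]\gamma_i|\leq B^n\text{ for all }i,n\}
\]
has positive measure. By the Bernstein--Walsh inequality the coefficients $[x^n]\gamma_i$ are exponentially bounded on the unit polydisc. Hence $\gamma$ is a convergent power series in $(x,\theta)$.

By \cref{lem:rge}(i), $u'$ is obtained from $\gamma$ by multiplying the parameters $a_p,b_e,\varepsilon_e$ of each primitive $p$ by $e^{s_p\cdot u}$. This is a holomorphic ordinary differential equation for $u$. So $u$ is a convergent power series in $(x,L,\theta)$.

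Now fix $p\in P_i$ and $e\in E_p$. Differentiate \cref{eq:dse} with respect to $\varepsilon_e$, and then set $\varepsilon=0$ and $L=0$. The term in which the derivative falls on the kernel is
\begin{equation}\label{eq:variation}
x^{w_p}\sum_{k\geq0}t_e^k\,\big(\partial^kG^{\mu_e}\big)(0),
\end{equation}
where $G$ is now the solution for the affine kernels, and does not depend on $t$. The other terms are finite in number and convergent, since only affine kernels act in them. So \cref{eq:variation} is a convergent series in $(x,a,b,t_e)$. Cauchy's estimates give a constant $B'$ with $|(\partial^kG^{\mu_e})(0)|\leq(B')^{k+1}$ for all $k$ and all small $(x,a,b)$. Thus $G^{\mu_e}$ is entire of exponential type. Fixing a small $x\neq0$ and absorbing its powers into the kernels, we see that $e$ is tame. \Cref{prop:tame} gives (i).
\end{proof}

\begin{remark}
Polynomial kernels would not suffice in (v). The system $G_1'=xa$, $G_2'=xA(\partial)G_1^{-1}$ is not elementary. If $A=\sum_kb_k\rho^k$, then $\gamma_2=x\sum_kk!\,b_k(-ax)^k$, which is a finite sum whenever $A$ is a polynomial.
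\end{remark}

In \cref{eq:closed} only some of the moments appear. Away from elementary indices all of them are needed, so that \cref{thm:ladder} is optimal in the following sense.

\begin{theorem}\label{thm:optimal}
Let $p$ be a primitive whose exponents are supported on non-elementary indices, and let $\tilde A=\sum_\alpha\tilde b_\alpha\rho^\alpha$ be a kernel for $p$ over $\KK$. Adding $\tilde A$ to $A_p$ leaves the solution unchanged for every choice of kernels if and only if all moments of $\tilde A$ vanish.
\end{theorem}

\begin{proof}
Sufficiency follows from \cref{thm:ladder}. Conversely, suppose that the solution is unchanged for all kernels over $\KK$. Since $\KK$ is infinite, it is unchanged for generic kernels. Then \cref{eq:logdse} gives $\sum_\alpha\tilde b_\alpha C_{p,\alpha}(u)=0$. By the second grading in \cref{eq:gradings}, the part of this sum with $|\alpha|=k$ vanishes for each $k$. That part is a polynomial in the derivatives of the non-elementary $u_j$, so by \cref{prop:indep} it is the zero polynomial. By \cref{eq:Cp}, its coefficients are nonzero multiples of the moments of $\tilde A$ of order $k$.
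\end{proof}

\subsection{Reducing the number of insertion places}\label{subsec:reduction}

Let $\mathcal S$ and $\mathcal S'$ be systems with the same index set $I$, and with finite sets of primitives $P$ and $P'$. We say that $\mathcal S$ \emph{reduces} to $\mathcal S'$ if the generic solution of $\mathcal S$ is obtained from that of $\mathcal S'$ by substituting, for each Mellin coefficient of $\mathcal S'$, a finite $\KK$-linear combination of those of $\mathcal S$.

There is one obvious source of reductions. Call $p\in P_i$ a \emph{merger} of $q\in P_i'$ if $w_p=w_q$, $\mu_p=\mu_q$, and there are disjoint, possibly empty, subsets $S_e\subseteq E_q$ with
\[
\mu_e=\sum_{f\in S_e}\mu_f\qquad(e\in E_p).
\]
By the Leibniz rule, the substitution $\rho_e=\sum_{f\in S_e}\rho_f$ then turns any kernel for $p$ into a kernel for $q$ with the same effect in \cref{eq:dse}.

Mergers can be recognized from generalized power sums. In the polynomial ring $\KK[\pi_{j,k}:j\in I,\,k\geq1]$, let $\mathfrak a_p$ be the kernel of the map $\pi_{j,k}\mapsto\pi^p_{j,k}$. It is a prime ideal.

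\begin{lemma}\label{lem:merger}
If $\mathfrak a_q\subseteq\mathfrak a_p$, then there are disjoint subsets $S_e\subseteq E_q$ with $\mu_e=\sum_{f\in S_e}\mu_f$ for all $e\in E_p$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\KK(z_e:e\in E_p)$. By hypothesis there is a $\KK$-algebra homomorphism $\psi$ from the algebra generated by the $\pi^q_{j,k}$ to $\Omega$ with $\psi(\pi^q_{j,k})=\pi^p_{j,k}$. By the extension theorem for homomorphisms into algebraically closed fields \cite[Chapter 5]{AM}, $\psi$ extends to a valuation ring $\mathcal O$ of $\KK(z_f:f\in E_q)$, with kernel the maximal ideal $\mathfrak m$.

Let $U$ be the set of $f\in E_q$ with $z_f\notin\mathcal O$, and put $g_k=\sum_{f\in U}\mu_fz_f^k$. For $k\geq1$ the coordinates of $g_k$ lie in $\mathcal O$, since the full power sums do. Write
\[
\prod_{f\in U}(1-T/z_f)=1+\sum_{a\geq1}m_aT^a,\qquad m_a\in\mathfrak m .
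\]
This polynomial vanishes at each $z_f$ with $f\in U$. So $g_k=-\sum_am_ag_{k+a}$, and therefore $\psi(g_k)=0$. We obtain
\[
\sum_{e\in E_p}\mu_ez_e^k=\sum_{f\in E_q\setminus U}\mu_f\,\psi(z_f)^k\qquad(k\geq1).
\]
Geometric sequences with distinct nonzero ratios are linearly independent. Hence we may take $S_e=\{f\notin U:\psi(z_f)=z_e\}$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathcal S$ is a single equation which is neither linear nor quasi-linear.
\item Each equation of $\mathcal S$ has a place $e$ for which there are $j\in I$ and $p\in P_j$ with $\mu_{e,j}\neq0$ and $\mu_{p,j}\notin\{0,1\}$.
\end{enumerate}
Then $\mathcal S$ reduces to $\mathcal S'$ if and only if every primitive of $\mathcal S$ is a merger of a primitive of $\mathcal S'$. If all primitives of both systems have the same weight, this remains true when arbitrary polynomial substitutions are allowed.
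\end{theorem}

Hypothesis (b) holds, for example, if every equation contains a propagator which occurs with a negative total exponent in one of its own primitives.

\begin{proof}
The condition is sufficient: assign to each $p$ a primitive $q$ of which it is a merger, and add up the resulting kernels for each $q$.

For necessity, we first note that
\begin{equation}\label{eq:star}
\text{for every $d\geq1$, each equation has a place of infinite rank in degree $d$.}
\end{equation}
This follows from \cref{lem:rank}, together with \cref{prop:tame} in case (a) and \cref{lem:self} in case (b). By \cref{prop:closed}, it implies that no index of $\mathcal S$ is elementary.

Let the substitution be $b_{q,\beta}=\sum_{p,\alpha}\kappa^{q,\beta}_{p,\alpha}b_{p,\alpha}$, and fix $i\in I$. The generic solution of $\mathcal S$ satisfies \cref{eq:logdse} for both systems, so
\begin{equation}\label{eq:compare}
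\sum_{p\in P_i,\ \alpha}x^{w_p}b_{p,\alpha}G^{s_p}C_{p,\alpha}(u)=\sum_{q\in P_i',\ \beta}\ \sum_{p\in P,\ \alpha}\kappa^{q,\beta}_{p,\alpha}\,x^{w_q}b_{p,\alpha}G^{s_q}C_{q,\beta}(u).
\end{equation}
Every term is homogeneous for the two gradings \cref{eq:gradings}. So the identity remains true if we keep on the right only the terms with $w_q=w_p$ and $|\beta|=|\alpha|$. If all weights are equal, the first grading likewise removes all terms of degree other than one from a polynomial substitution. The rest of the proof then applies to that case too.

Next we discard the terms with $s_q\neq s_p$. Group the terms by $\sigma=s_q-s_p$, counting the left side with $\sigma=0$. By \cref{lem:rge}(i) the identity takes the form $\sum_\sigma G^\sigma\Phi_LF_\sigma=0$, with $F_\sigma$ independent of $L$. Apply $\Phi_{-L}$ and then replace $L$ by $-L$. By \cref{lem:rge}(iii) we get $\sum_\sigma F_\sigma G^{-\sigma}=0$. The Wronskian of the finitely many $G^{-\sigma}$, divided by their product, is the value at $u$ of a polynomial in the $y_{j,k}$. This polynomial is nonzero, because setting $y_{j,k}=0$ for $k\geq2$ turns it into the Vandermonde determinant of distinct linear forms. By \cref{prop:indep} the Wronskian is nonzero, so every $F_\sigma$ vanishes.

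The identity $\Phi_LF_0=0$ reads
\begin{equation}\label{eq:N}
\sum_{p\in P,\ \alpha}x^{w_p}b_{p,\alpha}G^{s_p}N_{p,\alpha}(u)=0 ,
\end{equation}
where $N_{p,\alpha}$ is a polynomial over $\KK$, homogeneous of weight $|\alpha|$. For $p\in P_i$, the difference $C_{p,\alpha}-N_{p,\alpha}$ is a linear combination of polynomials $C_{q,\beta}$ with $q$ in
\[
Q_p=\{q\in P_i':\ w_q=w_p,\ \mu_q=\mu_p\}.
\]

We claim that all the $N_{p,\alpha}$ vanish. Otherwise choose a nonzero one with $n=|\alpha|$ least. Differentiate \cref{eq:N} with respect to $b_{p,\alpha}$, and then set all Mellin coefficients of order at least $n$ to zero. This leaves $N_{p,\alpha}(u)=0$. If $n=0$ this is absurd, as $N_{p,\alpha}$ is a nonzero constant. So $N_{p,\alpha}$ is a relation for generic kernels of degree $n-1$. It has coefficients in $\KK$ and involves only $y_{j,k}$ with $k\leq n$, and so does a reduced relation obtained from it. By \cref{lem:key} there is an equation for which the series $Z_{p',\alpha'}$ with $|\alpha'|\leq n-1$ span a space of dimension less than $n$. If $n=1$ this is impossible, since $Z_{p',0}\neq0$. If $n\geq2$, then \cref{eq:oneplace} shows that every place of that equation has finite rank in degree $n-1$, contrary to \cref{eq:star}. This proves the claim.

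So for $p\in P_i$, every $C_{p,\alpha}$ is a linear combination of the $C_{q,\beta}$ with $q\in Q_p$. By \cref{eq:Calpha}, the coefficients of $C_{p,\alpha}$ are the values on monomials of the linear form
\[
g\longmapsto\frac{\partial^{|\alpha|}}{\partial z^\alpha}\,g(\pi^p)\Big|_{z=0}\qquad(g\in\KK[\pi_{j,k}]),
\]
up to nonzero factors that depend only on the monomial. The common kernel of these forms, as $\alpha$ varies, is $\mathfrak a_p$. Therefore $\bigcap_{q\in Q_p}\mathfrak a_q\subseteq\mathfrak a_p$. Since $\mathfrak a_p$ is prime and $Q_p$ is finite, $\mathfrak a_q\subseteq\mathfrak a_p$ for some $q\in Q_p$. By \cref{lem:merger}, $p$ is a merger of $q$.
\end{proof}

\begin{corollary}
A single equation reduces to an equation with one insertion place per primitive if and only if it is quasi-linear or each of its primitives already has at most one nonzero exponent.
\end{corollary}

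\begin{proof}
A quasi-linear equation reduces by \cite[Theorem 3.12]{OHY}, or directly by \cref{eq:closed}. A primitive is a merger of a primitive with one place exactly when it has at most one nonzero exponent. This gives sufficiency in the other case, which includes all linear equations. For the remaining equations, necessity follows from \cref{thm:reduction}.
\end{proof}

In particular, take \cref{eq:simplest} with all $\mu_e=-1$, as in Nabergall's conjecture. For every $m\geq2$, no polynomial substitution obtains its solution from an equation of the same form with fewer than $m$ insertion places, whatever exponents are chosen there.

\section{Conclusion}\label{sec:conclusion}

Tubings of ladders are enough to solve every single scale system, and generalized power sums describe how its insertion places interact. With finitely many primitives there are exactly two possibilities. An elementary system has a solution in closed form, convergent for all convergent kernels. Any other system diverges for almost all kernels in \cref{eq:rational}, and for generic kernels has a differentially transcendental Green function.

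Two questions are left open. First, \cref{thm:main} concerns generic kernels, and it does not decide convergence or differential transcendence for a prescribed Mellin transform in a non-elementary system. Second, for systems of several equations we have proved \cref{thm:reduction} only under hypothesis (b), which is used solely to obtain \cref{eq:star}. We do not know whether it is enough to assume that no index is elementary.

\end{document}
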